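\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\row}{\operatorname{row}}

\title{Aspherical loci and imprimitive reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the aspherical locus of a rational Cherednik algebra need not be a union of hyperplanes. For the complex reflection groups $G(2p,p,3)$ with $p\ge 10$, whose parameter space is a plane, it has an isolated point. In every odd rank $n\ge3$ we find infinitely many groups $G(r,p,n)$ for which it has a component of codimension two.

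We also determine, for all $G(r,p,n)$ with $n\ge3$, the components of codimension one along which the parameter of the transpositions is not constant.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aspherical loci}
Let $W$ be a complex reflection group, let $\fc$ be the space of conjugation invariant functions on its reflections, and let $H_c(W)$ be the rational Cherednik algebra with parameter $c\in\fc$ and Planck constant $1$ \cite{EG}. Put $e_W=|W|^{-1}\sum_{w\in W}w$. The parameter $c$ is \emph{aspherical} if
\[H_c(W)\,e_W\,H_c(W)\neq H_c(W),\]
that is, if $e_W$ kills some nonzero $H_c(W)$-module. Otherwise $c$ is \emph{spherical}. The aspherical parameters form the \emph{aspherical locus} $\Sigma(W)\subseteq\fc$. It is Zariski closed by a theorem of Losev \cite{Lo}. It is also the set of parameters at which $e_WH_c(W)e_W$ has infinite global dimension \cite[\S5]{Et}. The same definitions apply to all symplectic reflection algebras.

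For symmetric groups the aspherical locus is known by \cite{GS,BE}. Dunkl and Griffeth \cite{DG} proved that for $G(r,1,n)$ it is an explicit finite union of affine hyperplanes. Etingof \cite{Et} proposed a list of hyperplanes for the wreath products of all finite subgroups of $SL_2(\C)$, and Bezrukavnikov and Losev \cite{BL} did the same for quantized quiver varieties. These results and conjectures have led to the expectation that the aspherical locus is always a finite union of hyperplanes.

This expectation is false, already for irreducible reflection groups of rank three.

\begin{theorem}\label{thm:point}
Let $p\ge 10$. Then $\Sigma(G(2p,p,3))\subseteq\fc\simeq\C^2$ has an isolated point.
\end{theorem}

Thus the spherical subalgebra can have infinite global dimension at one point of a two-parameter family and finite global dimension at all nearby points. There are counterexamples in every odd rank greater than one.

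\begin{theorem}\label{thm:odd}
Let $n\ge3$ be odd, $q\ge4$ and $p\ge 3$, with $(n,p)\neq(3,3)$. Then $\Sigma(G(pq,p,n))$ has an irreducible component which is an affine subspace of codimension two in $\fc\simeq\C^q$.
\end{theorem}

\subsection{Aspherical hyperplanes for $G(r,p,n)$}\label{subsec:triples}
From now on $W=G(r,p,n)$ with $r=pq$ and $n\ge3$. We write a parameter as $c=(\kappa,u)$, where $\kappa$ is the value on the transpositions and $u=(u_l)_{l\in\Z}$ is a sequence of complex numbers, taken up to a common additive constant, such that
\[u_{l+q}=u_l+\frac1p .\]
The relations of the algebra in these coordinates are given in \S\ref{subsec:relations}.

A \emph{triple} is an element $\tau=(l',l,t)\in\Z^3$ with $l'<l$ and $l'\not\equiv l \pmod r$. Its \emph{translates} are the triples $(l'+qi,l+qi,t)$ with $i\in\Z$. They all define the same subset
\[\Pi_\tau=\{c\in\fc\mid u_l-u_{l'}=t\kappa\}.\]
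If $l\not\equiv l'\pmod q$, this is a hyperplane on which $\kappa$ is not constant. Otherwise it is empty or a level set of $\kappa$.

Let $J=q\Z/r\Z$, a cyclic group of order $p$. For $j\in J$ put
\[h_j(\tau)=\#\{i\in\Z\mid l'<i\le l,\ i\equiv j \bmod r\},\qquad
\rho_j(\tau)=\max\{h_j(\tau)+1,\,1-t\},\]
and let $R_j(\tau)$ be the rectangular Young diagram with $\rho_j(\tau)$ rows and $\rho_j(\tau)+t$ columns. As $j$ varies, $h_j(\tau)$ takes at most two values. Let $m_-(\tau)\le m_+(\tau)$ be the least and the greatest size of $R_j(\tau)$, and let $\nu(\tau)$ be the number of $j\in J$ for which the size is $m_-(\tau)$. Set
\[N(\tau)=\min\Big\{m_+(\tau),\ \Big\lceil \frac{p}{\nu(\tau)}\Big\rceil m_-(\tau)\Big\}.\]

\begin{theorem}\label{thm:hyp}
The irreducible components of $\Sigma(G(r,p,n))$ of codimension one on which $\kappa$ is not constant are exactly the hyperplanes $\Pi_\tau$, where $\tau=(l',l,t)$ satisfies $l\not\equiv l'\pmod q$ and $N(\tau)\le n$.
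\end{theorem}

For $p=1$ these are the hyperplanes of Dunkl and Griffeth. The groups with $p>1$ are also considered in \cite{DG}. Clifford theory gives an inclusion $\Sigma(G(r,p,n))\subseteq\Sigma(G(r,1,n))\cap\fc$, but this inclusion is strict in general; see Remark \ref{rmk:strict}.

The rounding in $N(\tau)$ accounts for the components of codimension two. In the group algebra of $G(r,1,n)$, the idempotent $e_W$ is a sum of $p$ idempotents $e_j$ with $j\in J$. On $\Pi_\tau$, a rectangle of size $m_-(\tau)$ in the lowest weight of a simple module makes $\nu(\tau)$ consecutive $e_j$ act by zero. We can therefore produce an aspherical module by covering $J$ with such arcs, using at most $n$ boxes in total. Arcs of two different kinds may achieve this when neither kind does alone.

\begin{example}
Take $W=G(16,4,3)$ and the triples $A=(-1,8,0)$ and $B=(9,14,1)$. On $\Pi_A$ one box kills one of the four idempotents, and on $\Pi_B$ two boxes kill three of them. We have $N(A)=N(B)=4$, so neither plane lies in $\Sigma(W)$. Three boxes suffice on $\Pi_A\cap\Pi_B$, where \S\ref{subsec:glue} gives a module of dimension $675$ without $W$-invariants.
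\end{example}

We do not determine all components of $\Sigma(G(r,p,n))$. Our examples have $p\ge3$, so they do not contradict the conjectures of \cite{Et,BL} for wreath products and quiver varieties.

\subsection{}
Section \ref{sec:prelim} fixes the presentation of the algebra and states the results on standard modules that we use. Section \ref{sec:criterion} gives a necessary condition for a parameter to be aspherical. In Section \ref{sec:modules} we construct aspherical modules. The three theorems are proved in Section \ref{sec:proofs}.

\section{Cherednik algebras of type $G(r,p,n)$}\label{sec:prelim}
\subsection{}\label{subsec:relations}
Put $\zeta=e^{2\pi\sqrt{-1}/r}$ and $\Gamma_n=G(r,1,n)$. Let $y_1,\dots,y_n$ be the standard basis of $\C^n$ and $x_1,\dots,x_n$ the dual basis. The group $\Gamma_n$ is generated by the transpositions $s_{ik}$ and the diagonal reflections $g_i$, where $g_i(y_i)=\zeta y_i$ and $g_i(x_i)=\zeta^{-1}x_i$. We write
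\[s_{ik}^{(m)}=g_i^ms_{ik}g_i^{-m},\qquad \pi_{i,l}=\frac1r\sum_{m\in\Z/r}\zeta^{-lm}g_i^m .\]
A \emph{parameter for $\Gamma_n$} is a pair $c=(\kappa,u)$ with $u_{l+r}=u_l+1$. The algebra $H_c(\Gamma_n)$ is the quotient of $\C\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle\rtimes\Gamma_n$ by the relations $[x_i,x_k]=[y_i,y_k]=0$ and
\begin{align}
[y_i,x_k]&=\kappa\sum_{m\in\Z/r}\zeta^{-m}s_{ik}^{(m)}\qquad(i\ne k),\label{eq:rel1}\\
[y_i,x_i]&=r\sum_{l\in\Z/r}(u_l-u_{l-1})\pi_{i,l}-\kappa\sum_{k\ne i}\sum_{m\in\Z/r}s_{ik}^{(m)}.\label{eq:rel2}
\end{align}
This is the presentation of \cite{Gr,DG}, whose parameters are
\[c_0=\kappa,\qquad d_l=l-ru_l .\]
We will also use it in ranks one and two.

The condition $c\in\fc$ says that $d_{l+q}=d_l$. In this case only the powers of $g_i^p$ occur in the first sum in \eqref{eq:rel2}, and $H_c(W)$ is the subalgebra generated by $W$ and the $x_i$ and $y_i$. Since $n\ge3$, the reflections $s_{ik}^{(m)}$ are all conjugate in $W$, so every parameter for $W$ arises in this way.

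For $j\in\Z/r$ let
\[e_j=\pi_{1,j}\pi_{2,j}\cdots\pi_{n,j}\cdot\frac1{n!}\sum_{w\in S_n}w .\]
This is the idempotent of the character $\chi_j$ of $\Gamma_n$ which is trivial on $S_n$ and sends every $g_i$ to $\zeta^j$. The characters of $\Gamma_n/W$ are the $\chi_j$ with $j\in J$, and hence
\[e_W=\sum_{j\in J}e_j .\]

\subsection{Category $\cO$}
The irreducible representations of $\Gamma_n$ are indexed by the $r$-partitions $\lambda=(\lambda^l)_{l\in\Z/r}$ of $n$. The component $\lambda^l$ corresponds to the eigenvalue $\zeta^l$ of the $g_i$, and a single row in $\lambda^l$ gives $\chi_l$. We write $\row(b)$ for the row of a box $b$, counted from $1$, and $\ct(b)$ for its column minus its row.

Let $\Delta(\lambda)$ be the standard module over $H_c(\Gamma_n)$. Its simple quotient $L(\lambda)$ is the quotient by the radical of the contravariant pairing. The classes $[\Delta(\lambda)]$ form a basis of the Grothendieck group $K$ of category $\cO$, and so do the classes $[L(\lambda)]$ \cite{GGOR}.

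\begin{lemma}\label{lm:clifford}
A parameter $c\in\fc$ lies in $\Sigma(W)$ if and only if there is an $r$-partition $\lambda$ of $n$ with $e_jL(\lambda)=0$ for all $j\in J$.
\end{lemma}
\begin{proof}
Such an $L(\lambda)$ restricts to a nonzero $H_c(W)$-module killed by $e_W$.

Conversely, let $c\in\Sigma(W)$. Every primitive ideal of $H_c(W)$ is the annihilator of a simple module in category $\cO$ (\cite{Gi}; see also \cite[\S4]{BE}). So $e_W$ kills a nonzero module $M$ in category $\cO$ for $W$. The module
\[H_c(\Gamma_n)\otimes_{H_c(W)}M=\C\Gamma_n\otimes_{\C W}M\]
lies in category $\cO$ for $\Gamma_n$. It is killed by $e_W$, because $e_W$ is central in $\C\Gamma_n$. Any simple quotient of it has the required property.
\end{proof}

\subsection{Generalized Jack polynomials}
The Dunkl--Opdam elements \cite{DO}
\[z_i=y_ix_i+\kappa\sum_{k<i}\sum_{m\in\Z/r}s_{ik}^{(m)}\qquad(1\le i\le n)\]
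commute with each other and with $g_1,\dots,g_n$. Symmetric polynomials in the $z_i$ commute with $\Gamma_n$.

A \emph{filling} of $\lambda$ is a map from its boxes to $\Z_{\ge0}$ which increases weakly along rows and down columns. It is \emph{column strict} if it increases strictly down columns. In the next theorem, the eigenbasis and Part (3) are due to Griffeth \cite{Gr}, and Parts (1) and (2) are due to Dunkl and Griffeth \cite{DG}. The latter two are stated there for $j=0$. The other values of $j$ follow by twisting with $\chi_j$.

\begin{theorem}[Griffeth, Dunkl--Griffeth]\label{thm:jack}
For a very general parameter for $\Gamma_n$, the module $\Delta(\lambda)$ has a homogeneous basis of joint eigenvectors $f$ of the $z_i$ and $g_i$. Each $f$ has an associated filling $S_f$ of $\lambda$, and the following hold for $j\in\Z/r$.
\begin{enumerate}
\item If $e_jf\ne0$, then $S_f$ is column strict and $S_f(b)\equiv l-j \pmod r$ for all $l$ and all $b\in\lambda^l$.
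\item The space $e_j\Delta(\lambda)$ has a basis indexed by the fillings $S$ with these two properties. The vector indexed by $S$ has degree $\sum_bS(b)$, and a symmetric polynomial in the $z_i$ acts on it by its value at the $n$ numbers
\[S(b)+1-(d_l-d_{l-S(b)-1})-r\kappa\ct(b)\qquad(l\in\Z/r,\ b\in\lambda^l).\]
\item Let $(l',l,t)$ be a triple such that $\lambda^{l'}$ is empty and $\lambda^l$ has a box $b$ with $\ct(b)=t$. For a very general parameter for $\Gamma_n$ satisfying $u_l-u_{l'}=t\kappa$, the eigenbasis is still defined, and the vectors $f$ with $S_f(b)\ge l-l'$ span a proper submodule of $\Delta(\lambda)$.
\end{enumerate}
\end{theorem}

Only Part (2) is needed for Theorems \ref{thm:point} and \ref{thm:odd}.

\section{A necessary condition for asphericity}\label{sec:criterion}
\subsection{Characters}
Fix an integer $j$. For a module $M$ in category $\cO$ and a multiset $w$ of $n$ complex numbers, let $(e_jM)_w$ be the subspace of $e_jM$ on which
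\[F\Big(\frac{z_1}{r}+u_{j-1},\dots,\frac{z_n}{r}+u_{j-1}\Big)-F(w)\]
is locally nilpotent for every symmetric polynomial $F$. We form the formal sum
\[\ch_j(M)=\sum_w\dim (e_jM)_w\cdot[w].\]

\begin{lemma}\label{lm:char}
For every parameter,
\[\ch_j(\Delta(\lambda))=\sum_T\big[\{u_l+T(b)-\kappa\ct(b)\mid j\le l<j+r,\ b\in\lambda^l\}\big],\]
where $T$ runs over the column strict fillings of $\lambda$. Moreover, $\ch_j$ defines an additive map on $K$.
\end{lemma}
\begin{proof}
With the representatives $j\le l<j+r$, the fillings in Theorem \ref{thm:jack}(2) are given by $S(b)=l-j+rT(b)$ with $T$ column strict. The number attached there to $b$ is
\[r\big(u_l-u_{j-1}+T(b)-\kappa\ct(b)\big).\]
This proves the formula for very general parameters. Each graded piece of $e_j\Delta(\lambda)$ is a finite-dimensional vector space independent of $c$, and the characteristic polynomial of a symmetric polynomial in the $z_i$ on it depends polynomially on $c$. Hence the formula holds for all $c$.

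In particular, the multiplicities are finite for standard modules, and therefore for all modules in category $\cO$. The $z_i$ act locally finitely on these modules, so the functor $M\mapsto(e_jM)_w$ is exact.
\end{proof}

The \emph{residue} of a box $b\in\lambda^l$ is the class of $u_l-\kappa\ct(b)$ in $\C/\Z$. Let $\res(\lambda)$ be the multiset of residues of the boxes of $\lambda$. For a multiset $\beta$ of $n$ elements of $\C/\Z$, let $K_\beta\subseteq K$ be spanned by the $[\Delta(\lambda)]$ with $\res(\lambda)=\beta$. By Lemma \ref{lm:char}, every multiset occurring in $\ch_j(K_\beta)$ reduces to $\beta$ modulo $\Z$. Therefore
\begin{equation}\label{eq:graded}
\ker\ch_j=\bigoplus_\beta\,(K_\beta\cap\ker\ch_j).
\end{equation}

\subsection{Rectangles}
Let $c\in\fc$. We say that a triple $\tau=(l',l,t)$ \emph{passes through} $c$ if $c\in\Pi_\tau$. For $j\in J$ we define the multiset
\[\res_j(\tau)=\{u_l-\kappa\ct(b)\bmod\Z\mid b\in R_j(\tau)\}.\]
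All inclusions of multisets below take multiplicities into account.

\begin{prop}\label{prop:injective}
Assume that $a\kappa\notin\Z$ for $1\le a\le n$, and let $j\in q\Z$. If $\ch_j$ is not injective on $K_\beta$, then some triple $\tau$ passing through $c$ satisfies $\res_j(\tau)\subseteq\beta$.
\end{prop}
\begin{proof}
We index the components of $r$-partitions by $j\le l<j+r$. Let
\[w(\lambda)=\{u_l+\row(b)-1-\kappa\ct(b)\mid j\le l<j+r,\ b\in\lambda^l\}\]
be the multiset given by the least column strict filling of $\lambda$. The sum of any other multiset in $\ch_j(\Delta(\lambda))$ exceeds the sum of $w(\lambda)$ by a positive integer. Take a nonzero element of $K_\beta\cap\ker\ch_j$. Among the $\lambda$ occurring in it, choose one for which the sum of $w(\lambda)$ has the least real part. The term $[w(\lambda)]$ must cancel against a term of $\ch_j(\Delta(\mu))$ for some $\mu\ne\lambda$ which also occurs. By minimality,
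\[w(\lambda)=w(\mu).\]

We now draw this multiset in the plane. Join two elements $x$ and $x-\kappa$ of $\C/\Z$ by an edge when both belong to $\beta$. By the assumption on $\kappa$ there are no cycles. So the set underlying $\beta$ is a disjoint union of maximal strings
\[\{w_0-\gamma\kappa\bmod\Z\mid \gamma=0,1,\dots,\gamma_0\},\qquad w_0\in\C .\]
The complex numbers whose class lies in such a string correspond bijectively to the cells $(a,a')\in\Z^2$ with $0\le a'-a\le\gamma_0$, through
\[(a,a')\longmapsto w_0+a-(a'-a)\kappa .\]
We regard $a$ as the row and $a'$ as the column. Neighboring boxes have residues differing by $\pm\kappa$, so the residues of a nonempty component $\lambda^l$ lie in one string. The contribution of $\lambda^l$ to $w(\lambda)$ is then its Young diagram, translated so that the first box is at the cell $P_l$ corresponding to $u_l$. The same holds for $\mu$.

After exchanging $\lambda$ and $\mu$ if necessary, we can find an index $l_1$ and a cell $Q$ in the diagram of $\lambda^{l_1}$ which is not in the diagram of $\mu^{l_1}$. Since $w(\lambda)=w(\mu)$, the cell $Q$ lies in the diagram of $\mu^{l_2}$ for some $l_2\ne l_1$. Consequently $w(\lambda)$ contains every cell of the rectangle with corners $P_{l_1}$ and $Q$, and every cell of the rectangle with corners $P_{l_2}$ and $Q$.

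Rename $l_1,l_2$ as $l,l''$ in such a way that
\[P_{l''}-P_l=(h,h+t)\quad\text{with } h\ge0,\]
and such that $l''<l$ if $h=0$. Then $u_{l''}=u_l+h-t\kappa$. Put $l'=l''-rh$. We have $l'<l$ and $u_l-u_{l'}=t\kappa$, so $\tau=(l',l,t)$ is a triple passing through $c$. Moreover
\[h_j(\tau)=\Big\lfloor\frac{l-j}{r}\Big\rfloor-\Big\lfloor\frac{l'-j}{r}\Big\rfloor=h .\]

Move the origin to $P_l$. Then $Q=(a,a')$ with $a\ge h$ and $a'\ge\max\{0,h+t\}$. If $h+t\ge0$, then $w(\lambda)$ contains all cells of $[0,h]\times[0,h+t]$, and these form the rectangle $R_j(\tau)$. If $h+t<0$, then $w(\lambda)$ contains the cells
\[(0,0),(1,0),\dots,(h,0),(h,-1),\dots,(h,h+t).\]
Their residues are $u_l,u_l+\kappa,\dots,u_l-t\kappa$. These are the residues of $R_j(\tau)$, which in this case is a column with $1-t$ boxes. In both cases $\res_j(\tau)\subseteq\beta$.
\end{proof}

\begin{coro}\label{cor:criterion}
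Let $c\in\Sigma(W)$ and assume that $a\kappa\notin\Z$ for $1\le a\le n$. Then there is a multiset $\beta$ of $n$ elements of $\C/\Z$ with the following property: for every $j\in J$, some triple $\tau_j$ passing through $c$ satisfies $\res_j(\tau_j)\subseteq\beta$.
\end{coro}
\begin{proof}
By Lemma \ref{lm:clifford}, some nonzero class in $K$ is killed by $\ch_j$ for all $j\in q\Z$. Choose $\beta$ such that its component in $K_\beta$ is nonzero. By \eqref{eq:graded} this component is also killed by all these $\ch_j$, and Proposition \ref{prop:injective} applies.
\end{proof}

It is essential here that $\beta$ does not depend on $j$.

\subsection{Parameters on a single hyperplane}
Call a triple $\tau=(l',l,t)$ \emph{small} if $m_-(\tau)\le n$. The triples $\tau_j$ in Corollary \ref{cor:criterion} are small. The size of $R_j(\tau)$ exceeds both $|t|$ and $h_j(\tau)$, and $l-l'<r(h_j(\tau)+1)$. Hence there are only finitely many small triples up to translation.

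\begin{prop}\label{prop:single}
Let $c\in\Sigma(W)$ and assume that $pa\kappa\notin\Z$ for $1\le a\le n$. Suppose that every small triple passing through $c$ is a translate of $\tau=(l',l,t)$. Then $N(\tau)\le n$.
\end{prop}
\begin{proof}
We may assume that $m_+(\tau)>n$. Take $\beta$ and $\tau_j$ as in Corollary \ref{cor:criterion}, and write $\tau_j=(l'+qi_j,l+qi_j,t)$. Each $R_j(\tau_j)$ has at most $n$ boxes, so it equals the rectangle $R$ of size $m_-(\tau)$ attached to $\tau$. Thus
\[\res_j(\tau_j)=\Big\{u_l+\frac{i_j}{p}-\kappa\ct(b)\bmod\Z\ \Big|\ b\in R\Big\}.\]
Since $R_j(\tau_j)=R_{j-qi_j}(\tau)$, a given class modulo $p$ can be the class of $i_j$ for at most $\nu(\tau)$ elements $j\in J$. So the $i_j$ represent at least $\lceil p/\nu(\tau)\rceil$ classes modulo $p$.

The contents of two boxes of $R$ differ by less than $n$. By the assumption on $\kappa$, the multisets above are therefore disjoint for distinct classes of $i_j$ modulo $p$. They are all contained in $\beta$, so $n\ge\lceil p/\nu(\tau)\rceil m_-(\tau)$.
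\end{proof}

To check the hypothesis of this proposition we will use the affine function
\begin{equation}\label{eq:phi}
\varphi_\tau=r(u_l-u_{l'}-t\kappa)=(l-l')-(d_l-d_{l'})-rt\kappa ,
\end{equation}
whose zero set is $\Pi_\tau$. In the coordinates $(\kappa,d)$ its constant term is positive.

\begin{lemma}\label{lm:unique}
Let $\tau=(l',l,t)$ be a triple with $l\not\equiv l'\pmod q$. If $\sigma$ is a triple and $\varphi_\sigma$ is proportional to $\varphi_\tau$ on $\fc$, then $\sigma$ is a translate of $\tau$.
\end{lemma}
\begin{proof}
The terms in $d$ show that the factor of proportionality is $0$ or $\pm1$, and the constant terms show that it is $1$. The function $\varphi_\tau$ determines $t$, the difference $l-l'$, and the class of $l$ modulo $q$.
\end{proof}

\section{Aspherical modules}\label{sec:modules}
\subsection{Two separated intervals}\label{subsec:glue}
We write $(l',l]$ for the set of integers $i$ with $l'<i\le l$. The modules in the next lemma are well known (see \cite{DO,CE}). We include the computation to fix the parameters.

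\begin{lemma}\label{lm:row}
Let $a\ge1$ and $0<k=l-l'<r$, and suppose that $u_l-u_{l'}=(a-1)\kappa$. Then $H_c(\Gamma_a)$ has a module of dimension $k^a$ on which all eigenvalues of $g_1,\dots,g_a$ are of the form $\zeta^m$ with $m\in(l',l]$.
\end{lemma}
\begin{proof}
Let $\C[x_1,\dots,x_a]v$ be the standard module with lowest weight $\chi_l$. For all indices $i,i'$ we have
\[y_{i'}x_i^kv=\sum_{e=0}^{k-1}x_i^{k-1-e}\,[y_{i'},x_i]\,x_i^ev .\]
If $i'\ne i$, then \eqref{eq:rel1} gives
\[[y_{i'},x_i]\,x_i^ev=\kappa\sum_{m\in\Z/r}\zeta^{-m(e+1)}x_{i'}^ev=0,\]
because $0<e+1<r$. For the case $i'=i$, note that $g_i$ acts on $x_i^ev$ by $\zeta^{l-e}$. For $i''\neq i$, the vector $\sum_ms_{ii''}^{(m)}x_i^ev=\sum_m\zeta^{me}x_{i''}^ev$ is $rv$ if $e=0$ and is zero if $0<e<k$. So \eqref{eq:rel2} gives
\[y_ix_i^kv=r\big(u_l-u_{l-k}-(a-1)\kappa\big)x_i^{k-1}v=0 .\]
The span of the vectors $x_i^kv$ is thus stable under $\Gamma_a$ and killed by $y_1,\dots,y_a$. Hence $(x_1^k,\dots,x_a^k)v$ is a submodule, and the quotient has the stated properties.
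\end{proof}

Call two sets of integers \emph{separated} if no element of one is congruent modulo $r$ to an element of the other plus $0$, $1$ or $-1$. The following construction is an explicit case of the induced modules studied by Etingof and Montarani \cite{EM}, Montarani \cite{Mo} and Gan \cite{Gan}.

\begin{prop}\label{prop:glue}
Let $n=a_1+a_2$ with $a_1,a_2\ge1$. Let $A=(l'_1,l_1,a_1-1)$ and $B=(l'_2,l_2,a_2-1)$ be triples such that $(l'_1,l_1]$ and $(l'_2,l_2]$ are separated. Then $\Pi_A\cap\Pi_B\subseteq\Sigma(W)$.
\end{prop}
\begin{proof}
Let $c\in\Pi_A\cap\Pi_B$. Both intervals have fewer than $r$ elements, so Lemma \ref{lm:row} gives modules $M_1$ over $H_c(\Gamma_{a_1})$ and $M_2$ over $H_c(\Gamma_{a_2})$. Let $x_i$ and $y_i$ act on $M_1\otimes M_2$ through the first factor for $i\le a_1$ and through the second factor for $i>a_1$. On
\[M=\C\Gamma_n\otimes_{\C(\Gamma_{a_1}\times\Gamma_{a_2})}(M_1\otimes M_2)\]
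we put $\xi(g\otimes v)=g\otimes g^{-1}(\xi)v$ for $\xi$ in the span of the $x_i$ and $y_i$. This makes $M$ a module over $\C\langle x,y\rangle\rtimes\Gamma_n$.

The span of the defining relations of $H_c(\Gamma_n)$ is stable under conjugation by $\Gamma_n$. It is therefore enough to check the relations on $1\otimes M_1\otimes M_2$. Suppose that exactly one of $i,k$ is at most $a_1$. For $\epsilon\in\{0,1\}$ we have
\[\sum_{m\in\Z/r}\zeta^{-\epsilon m}s_{ik}^{(m)}=s_{ik}\sum_{m\in\Z/r}\big(\zeta^{-\epsilon}g_kg_i^{-1}\big)^m .\]
This element kills $1\otimes M_1\otimes M_2$, since by separation $\zeta^\epsilon$ is not an eigenvalue of $g_kg_i^{-1}$ there. Once these terms are removed from \eqref{eq:rel1} and \eqref{eq:rel2}, we are left with the relations of $H_c(\Gamma_{a_1})\otimes H_c(\Gamma_{a_2})$, which hold. So $M$ is a nonzero $H_c(\Gamma_n)$-module.

On a joint eigenvector of $g_1,\dots,g_n$ in $M$, exactly $a_1$ of the eigenvalues come from the first interval and $a_2$ come from the second. They are never all equal. Hence $e_jM=0$ for every $j$, and so $e_WM=0$.
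\end{proof}

\subsection{Modules along a hyperplane}
The next lemma is the construction of aspherical modules in \cite{DG}, applied to the idempotent $e_j$.

\begin{lemma}\label{lm:kill}
Let $\tau=(l',l,t)$ be a triple, $c\in\Pi_\tau$ and $j\in J$. Suppose that $\lambda^{l'}$ is empty and that $\lambda^l$ contains $R_j(\tau)$. Then $e_jL(\lambda)=0$.
\end{lemma}
\begin{proof}
The conclusion says that $e_j\Delta(\lambda)$ lies in the radical of the contravariant pairing. This is a closed condition on the parameter. So we may replace $c$ by a very general parameter for $\Gamma_n$ with $u_l-u_{l'}=t\kappa$.

Let $b\in\lambda^l$ be the last box of $R_j(\tau)$. Then $\ct(b)=t$ and $\row(b)\ge h_j(\tau)+1$. Let $l_0\in\{0,\dots,r-1\}$ be congruent to $l-j$ modulo $r$. If $f$ is a vector of the eigenbasis with $e_jf\ne0$, then Theorem \ref{thm:jack}(1) gives
\[S_f(b)\ge l_0+r(\row(b)-1)\ge l_0+rh_j(\tau)\ge l-l'.\]
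The last inequality holds because $h_j(\tau)$ is the number of integers $m\ge0$ with $l_0+rm<l-l'$. So $e_j\Delta(\lambda)$ lies in the proper submodule of Theorem \ref{thm:jack}(3).
\end{proof}

\begin{prop}\label{prop:hyp}
Let $\tau=(l',l,t)$ be a triple with $l\not\equiv l'\pmod q$ and $N(\tau)\le n$. Then $\Pi_\tau\subseteq\Sigma(W)$.
\end{prop}
\begin{proof}
Suppose first that $m_+(\tau)\le n$. Let $\lambda^l$ be the largest of the rectangles $R_j(\tau)$, with $n-m_+(\tau)$ boxes added to its first row, and let the other components be empty. Then Lemma \ref{lm:kill} applies to every $j\in J$.

Otherwise put $\nu=\nu(\tau)$, so that $\lceil p/\nu\rceil m_-(\tau)\le n$. The elements $j$ for which $R_j(\tau)$ is the smaller rectangle $R$ are those for which $h_j(\tau)$ takes its smaller value. They are $\nu$ consecutive elements of $J$, and the translates of this arc by $q\nu i$, for $0\le i<\lceil p/\nu\rceil$, cover $J$. The corresponding indices $l+q\nu i$ are distinct modulo $r$. Place a copy of $R$ in each of these components, add the remaining boxes to the first row of $\lambda^l$, and leave the other components empty. The components with index $l'+q\nu i$ are empty because $l'\not\equiv l\pmod q$. For every $j\in J$, Lemma \ref{lm:kill} now applies to one of the translates $(l'+q\nu i,l+q\nu i,t)$.

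In both cases Lemma \ref{lm:clifford} finishes the proof.
\end{proof}

\section{Components of the aspherical locus}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:hyp}}
Corollary \ref{cor:criterion} shows that $\Sigma(W)\ne\fc$. So the hyperplanes in the statement are components of $\Sigma(W)$, by Proposition \ref{prop:hyp}.

Conversely, let $Y$ be a component of codimension one on which $\kappa$ is not constant. The points of $Y$ with $\kappa$ irrational are dense. By Corollary \ref{cor:criterion} they lie on the finitely many hyperplanes of small triples. Hence $Y=\Pi_\tau$ for some $\tau=(l',l,t)$, and $l\not\equiv l'\pmod q$ because $\kappa$ is not constant on $Y$. At a very general point of $Y$ the number $\kappa$ is irrational, and by Lemma \ref{lm:unique} every small triple passing through this point is a translate of $\tau$. Proposition \ref{prop:single} gives $N(\tau)\le n$. \qed

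\subsection{Proof of Theorem \ref{thm:odd}}
Write $n=2a+1$ and consider the triples
\[A=(-1,\ r-2q,\ a-1),\qquad B=(r-2q+1,\ r-q+2,\ a).\]
Their intervals are $\{0,\dots,r-2q\}$ and $\{r-2q+2,\dots,r-q+2\}$. These are separated because $q\ge4$. By Proposition \ref{prop:glue},
\[Z=\Pi_A\cap\Pi_B\subseteq\Sigma(W).\]
The four endpoints are congruent to $-1,0,1,2$ modulo $q$, and these classes are distinct. So $Z$ is an affine subspace of codimension two on which $\kappa$ is not constant.

Suppose that $\Pi_\tau\supseteq Z$ for some triple $\tau$. Then $\varphi_\tau$ is a linear combination of $\varphi_A$ and $\varphi_B$. By \eqref{eq:phi}, $\varphi_\tau$ involves at most two of the variables $d_l$ with $l\in\Z/q$, while $\varphi_A$ and $\varphi_B$ involve disjoint pairs of them. Hence one of the two coefficients vanishes, and by Lemma \ref{lm:unique} the triple $\tau$ is a translate of $A$ or of $B$.

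The interval of $A$ contains $p-1$ multiples of $q$, and the interval of $B$ contains one. Therefore
\begin{align*}
(m_-(A),m_+(A),\nu(A))&=(a,\ 2a+2,\ 1),\\
(m_-(B),m_+(B),\nu(B))&=(a+1,\ 2a+4,\ p-1).
\end{align*}
Our hypotheses on $p$ and $n$ give $pa\ge2a+2$. It follows that
\[N(A)=N(B)=2a+2>n .\]

Choose a point $c^*\in Z$ with $\kappa$ irrational which lies on no hyperplane of a small triple other than $\Pi_A$ and $\Pi_B$. Choose a Euclidean neighborhood $U$ of $c^*$ which meets none of these other hyperplanes, and on which $pm\kappa\notin\Z$ for $1\le m\le n$. At a point of $U\setminus Z$, the small triples passing through it are all translates of $A$ or all translates of $B$. Such a point is spherical by Proposition \ref{prop:single}. Thus
\[\Sigma(W)\cap U=Z\cap U,\]
and $Z$ is an irreducible component of $\Sigma(W)$. \qed

\subsection{Proof of Theorem \ref{thm:point}}
Here $n=3$, $q=2$ and $r=2p$, and $J$ is the set of even classes modulo $2p$. Consider the triples
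\[A=(-1,\ 2p-8,\ 0),\qquad B=(2p-6,\ 2p-3,\ 1).\]
Their intervals $\{0,\dots,2p-8\}$ and $\{2p-5,2p-4,2p-3\}$ are separated. The lines $\Pi_A$ and $\Pi_B$ meet in the single point $c^*$ given by
\[\kappa=\frac{p-2}{p},\qquad
2p\,u_l=\begin{cases} l&\text{if $l$ is even,}\\ l+2p-7&\text{if $l$ is odd.}\end{cases}\]
By Proposition \ref{prop:glue} we have $c^*\in\Sigma(W)$.

We list the small triples $\tau=(l',l,t)$ passing through $c^*$. Put $\epsilon=1$ if $l$ is odd and $l'$ is even, $\epsilon=-1$ if $l$ is even and $l'$ is odd, and $\epsilon=0$ otherwise. The condition $c^*\in\Pi_\tau$ reads
\[l-l'=(2p-4)t-(2p-7)\epsilon .\]
Since $l-l'>0$, it forces $t\ge0$. Then $R_j(\tau)$ has $(h_j(\tau)+1)(h_j(\tau)+1+t)$ boxes. So a small triple has $t\le2$ and $h_j(\tau)=0$ for some $j$, and in particular $l-l'<2p$. This leaves four possibilities:
\[
\begin{array}{c|ccc|cccc}
 &\epsilon&t&l-l'&m_-&m_+&\nu&N\\ \hline
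A&-1&0&2p-7&1&4&3&4\\
B&1&1&3&2&6&p-1&4\\
C&1&2&2p-1&3&8&1&8\\
D&0&1&2p-4&2&6&2&6
\end{array}
\]
The value $N(A)=\min\{4,\lceil p/3\rceil\}=4$ uses $p\ge10$. Each of the first three rows is a single triple up to translation. The last row consists of the triples $(l-2p+4,l,1)$ with $l\in\Z$, which all define the line $\Pi_D=\{\kappa=(p-2)/p\}$. The four lines are distinct, so any two of them meet only at $c^*$.

Let $c\ne c^*$ be sufficiently close to $c^*$. Then $a\kappa\notin\Z$ for $1\le a\le3$, every small triple passing through $c$ is in the table, and $c$ lies on at most one of the four lines. We show that $c$ is spherical.

If $c$ lies on none of the lines, this follows from Corollary \ref{cor:criterion}.

If $c$ lies on $\Pi_A$, $\Pi_B$ or $\Pi_C$, then $\kappa$ is close to $(p-2)/p$ and different from it. Hence $pa\kappa\notin\Z$ for $1\le a\le3$. As $N>3$ in these three rows, $c$ is spherical by Proposition \ref{prop:single}.

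Finally let $c\in\Pi_D$. Then $u_1-u_0$ is close to $(p-3)/p$ and different from it, so $u_1-u_0\notin\frac1p\Z$. Consequently the class of $u_l$ in $\C/\Z$ determines $l$ modulo $2p$. Suppose that $c$ is aspherical, and take $\beta$ and $\tau_j=(l_j-2p+4,l_j,1)$ as in Corollary \ref{cor:criterion}. The class of $u_{l_j}$ belongs to $\beta$, which has three elements. So the $l_j$ represent at most three classes modulo $2p$. On the other hand $h_j(\tau_j)=0$, and an interval of $2p-4$ integers misses exactly two even classes modulo $2p$. Each class of $l_j$ therefore serves at most two elements $j\in J$. This gives $p\le6$, a contradiction.

Hence $c^*$ is an isolated point of $\Sigma(W)$. \qed

\end{document}
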